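\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\done}{\hfill$\blacksquare$\medskip}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\begin{document}

\begin{center}
{\Huge\bf Separable Equilibrium}\\[3mm]
{\Large\sc A Classification of Theories of Mistakes in Games}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We determine every response-based equilibrium theory, point-valued or set-valued, that meets Kakutani's conditions, ignores labels and duplicated actions of opponents, and is unaffected by additively separable side decisions. No rationality is assumed. Each such theory describes a unique population of players who logit respond, best reply, or tremble without restriction. Their beliefs are sums of three terms: a multiple of the true distribution of play, Gaussian noise, and a weighted sample. Nash equilibrium, Selten's trembles, logit QRE, and sampling equilibrium are special cases. Allowing every best reply leaves only Selten's trembles. Making a best reply the most frequent choice leaves only heterogeneous logit QRE. Excluding dominated actions leaves only weighted sampling. Any two of these three requirements leave only Nash equilibrium.
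\end{abstract}

\section{Introduction}

Selten (1975) let players make mistakes in order to decide which of Nash's (1950) equilibria to trust. Twenty years later McKelvey and Palfrey (1995) stopped sending the mistakes to zero, and the mistakes became the theory. There are now many such theories. Players tremble, or respond to payoffs with logistic noise, or best reply to a handful of observations.

Goeree and Garc\'ia-Pola (2023) object that a researcher who picks a functional form after seeing the data is really using a set of predictions of unknown size. They ask for simple axioms that deliver the set directly, and for one framework that joins trembles, quantal responses, and incorrect beliefs. Their proposal is $S$ equilibrium. This paper takes up the same question from the other end. We fix a property that experimental practice takes for granted and find \emph{all} theories that have it.

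\begin{table}[h]
\begin{center}
\begin{tabular}{c|cccc}
 & $1$ & $2$ & $\cdots$ & $N$\\ \hline
Take & $1+v_1$ & $1+v_2$ & $\cdots$ & $1+v_N$\\
Leave & $v_1$ & $v_2$ & $\cdots$ & $v_N$
\end{tabular}
\end{center}
\vspace*{-4mm}
\caption{One player makes a main decision (row) and a side decision (column).}\label{tab:side}
\end{table}

The player in Table \ref{tab:side} can take or leave one unit of payoff. She also gives one of $N$ answers to a side question, which is paid separately. An analyst who studies the first decision can leave the second out, or can model all $2N$ combinations. We call a theory \emph{separable} if the two analyses always agree. Side decisions are common in the laboratory. In Goeree and Garc\'ia-Pola's experiment, subjects chose an action and reported a belief, both were scored against the opponent's choice, and one was paid at random. The action data were then analyzed on their own.

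Our main result classifies separable theories. Apart from separability we assume only the conditions of Kakutani's theorem and that the way actions are listed is irrelevant. We do not assume that players have beliefs, compute expectations, or prefer more to less. Even so, every separable theory describes a population of players who evaluate actions against a random ``belief'' of the form
\begin{displaymath}
\omega\,=\,\underbrace{\alpha\,q}_{\text{true play}}\,+\,\underbrace{\gamma\,Z_q}_{\text{Gaussian noise}}\,+\,\underbrace{\textstyle\sum_k\beta_k\,(e_{x_k}-q)}_{\text{weighted sample}},
\end{displaymath}
where $q$ is the distribution of the others' actions and the $x_k$ are independent draws from it. A player either logit responds to $\omega$ or best replies to it. A best reply to $\omega=0$ is an unrestricted tremble. The distribution of the parameters is the same in every game and is uniquely determined by the theory.

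The leading models are therefore parts of one structure, and the structure has no other parts. Three familiar weakenings of optimality pick out three of its branches: Selten's trembles, heterogeneous logit QRE, and weighted sampling. Any two branches meet only in Nash equilibrium.

\subsection{Organization}

Section \ref{sec:old} reviews existing models and axiomatizations and draws three requirements from them. Section \ref{sec:main} states the classification and its consequences. Section \ref{sec:conc} concludes. All proofs are in the Appendix.

\section{Trembles, Logits, Samples, and Sets}\label{sec:old}

\subsection{Equilibrium Refinement}

In Selten's (1975) perturbed games every action must receive some minimum probability. Suppose the minima add up to $\varepsilon$ and are otherwise unknown. The resulting prediction is a set: inferior actions have total probability at most $\varepsilon$. This theory passes the test of Table \ref{tab:side}. A player who errs with probability at most $\varepsilon$ overall does so in each decision, and any errors allowed in the two decisions can be placed on the same event.

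The refinement literature also insists that listing an action twice should not matter (Kohlberg and Mertens, 1986; see Milnor, 1954, for duplicated states). Brandl and Brandt (2024) characterize Nash equilibrium by such an axiom, a consistency condition across games, and weak rationality. Brandl (2026) does the same for correlated equilibrium. Neither characterization leaves room for mistakes.

\subsection{Level-$k$}

A level-1 player (Stahl and Wilson, 1994; Nagel, 1995) best replies to the uniform distribution. Side decisions do not affect her, but the way the game is listed does. She accepts a bet that pays $2$ against Left and $-1$ against Right, and rejects it when Right is listed three times.

\subsection{Quantal Response Equilibrium}

Unrestricted QRE fits any behavior in a given game (Haile, Horta\c{c}su, and Kosenok, 2008), and regular QRE (Goeree, Holt, and Palfrey, 2005) still leaves a whole function to be chosen. Separability narrows this choice. Sandomirskiy, Sung, Tamuz, and Wincelberg (2023) introduce it for single-valued choice rules on vector outcomes, under the name \emph{independence of irrelevant decisions}. Using de Finetti's theorem, they prove that a continuous and monotone rule with this property is random coefficients logit. Monotonicity can be weakened to equal treatment of equal outcomes. In a companion paper (2025) they show that a bracketing axiom, anonymity, and monotonicity in expected payoffs force a solution concept to refine either Nash equilibrium or a logit QRE.

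These are the results closest to ours. The first excludes best replies and sets, and it does not say how choices vary with the others' play. The second excludes unrestricted trembles and sampling, both of which violate monotonicity.

\subsection{Noisy Beliefs}

Mistakes can also come from beliefs. Gul and Pesendorfer (2006) characterize maximization of a random linear utility, and Friedman (2022) places axioms on random beliefs in games. In sampling equilibrium the belief is the frequency distribution of a few draws (Osborne and Rubinstein, 2003; Selten and Chmura, 2008; Oyama, Sandholm, and Tercieux, 2015). Osawa (2026) combines sampling with logit responses and obtains Gaussian noise in a large-sample limit. In these models sampling is an assumption. Below it is a conclusion.

\subsection{$M$ and $S$ Equilibrium}

$M$ equilibrium (Goeree and Louis, 2021) ranks choice probabilities by expected payoffs. $S(\varepsilon)$ equilibrium bounds the probability of each inferior action by $\varepsilon$ times that of the most likely action. Studied alone, ``Leave'' in Table \ref{tab:side} then has probability at most $\varepsilon/(1+\varepsilon)$. In the combined problem one may put weight $1$ on a best combination, weight $\varepsilon$ on each of the $N$ combinations involving ``Leave,'' and nothing elsewhere. Now ``Leave'' has probability $N\varepsilon/(1+N\varepsilon)$. With $\varepsilon=1/6$, which matches Goeree and Garc\'ia-Pola's pooled estimate, and $N=101$, the bound rises from 14\% to 94\%. The size of the predicted set thus depends on which decisions the analyst writes down.

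\subsection{Three Requirements}

The discussion suggests asking three things of a theory. It should have equilibria for the usual fixed-point reason. It should not depend on how actions are listed. And it should not depend on whether side decisions are modeled. We impose nothing else. In particular, we leave open whether predictions are points or sets.

\section{Separable Equilibrium}\label{sec:main}

All action and state sets are finite and nonempty, and $\Delta(A)$ is the set of distributions on $A$. A \emph{problem} is a pair $(q,u)$. Here $q\in\Delta(X)$ is a distribution over states, and the \emph{menu} $u:A\to\RR^X$ gives the payoff $u(a)_x$ of action $a$ in state $x$. Expected payoffs are the inner products $\ip{q}{u(a)}$. The \emph{sum} of menus $u:A\to\RR^X$ and $u':A'\to\RR^X$ is the menu $(u\oplus u')(a,a')=u(a)+u'(a')$ on $A\times A'$.

A \emph{theory} $R$ assigns to every problem a set of predictions $R(q,u)\subseteq\Delta(A)$. In a finite normal-form game, player $i$'s states are the others' pure profiles and her payoffs form a menu $u_i$. A mixed profile $\sigma$ is an \emph{equilibrium} of the theory if $\sigma_i\in R(\sigma_{-i},u_i)$ for all $i$.

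\begin{definition}\label{def:sep}
A theory is \textbf{separable} if it satisfies the following axioms.
\begin{itemize}
\item[A1.] $R(q,u)$ is nonempty and convex. For fixed $X$ and $A$, the graph of $R$ is closed.
\item[A2.] Relabeling the actions in $A$ relabels the predictions. If $f:X'\to X$ is onto, $q$ is the image of $q'$ under $f$, and $u'(a)_{x'}=u(a)_{f(x')}$, then $R(q',u')=R(q,u)$.
\item[A3.] The pairs of marginals of the elements of $R(q,u\oplus u')$ are exactly the elements of $R(q,u)\times R(q,u')$.
\end{itemize}
\end{definition}

\begin{remark}{\em By A1 and Kakutani's theorem, every game has an equilibrium. A2 concerns duplicates of the \emph{others'} actions, holding their play fixed. Duplicating one's own action is allowed to matter, as it does in logit QRE. A3 does not require the two decisions to be statistically independent.}
\end{remark}

We now describe the theories that will turn out to be the only ones. Let $\Theta$ be the set of pairs $\theta=(\alpha,\beta)$, with $\alpha\in\RR$ and $\beta=(\beta_k)_{k\in\mathbb{Z}\setminus\{0\}}$, such that
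\begin{displaymath}
\beta_1\geq\beta_2\geq\cdots\geq0\geq\cdots\geq\beta_{-2}\geq\beta_{-1},\qquad \alpha^2+\textstyle\sum_k\beta_k^2\,\leq\,1.
\end{displaymath}
This set is compact in the product topology. Put $\gamma=(1-\alpha^2-\sum_k\beta_k^2)^{1/2}$ and define the \emph{random belief}
\begin{equation}\label{eq:belief}
\omega(\theta,q)\,=\,\alpha q+\gamma Z_q+\sum_k\beta_k\,(e_{x_k}-q).
\end{equation}
Here $e_x$ is the unit vector of state $x$, the $x_k$ have distribution $q$, and $Z_q$ is a centered Gaussian vector with covariance $\mathrm{diag}(q)-qq^{\top}$. All these variables are independent, and the series converges in $L^2$. The belief is a vector of weights on states and need not be a probability. The normalization of $(\alpha,\beta,\gamma)$ only fixes its scale.

For $\omega\in\RR^X$, the logit response and the set of optimal actions are
\begin{displaymath}
\Lg(\omega,u)_a\,=\,\frac{\exp\ip{\omega}{u(a)}}{\sum_b\exp\ip{\omega}{u(b)}},\qquad B(\omega,u)\,=\,\mathrm{argmax}_a\,\ip{\omega}{u(a)}.
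\end{displaymath}
The \emph{best replies} in the problem $(q,u)$ are the actions in $B(q,u)$.

\begin{definition}\label{def:types}
A \textbf{type} is one of the symbols $0$ and $*$, or a pair $(\lambda,\theta)\in(0,\infty]\times\Theta$. Its predictions are
\begin{align*}
R_0(q,u)&=\{\text{the uniform distribution on }A\},\\
R_{\lambda,\theta}(q,u)&=\{\EE\,\Lg(\lambda\,\omega(\theta,q),u)\}\qquad\text{for }\lambda<\infty,\\
R_{\infty,\theta}(q,u)&=\textstyle\sum_{\emptyset\neq D\subseteq A}\PP\bigl(B(\omega(\theta,q),u)=D\bigr)\,\Delta(D),\\
R_*(q,u)&=\Delta(A).
\end{align*}
A \textbf{population} is a Borel probability measure $\Pi$ on types. Its theory $R_\Pi=\int R_\tau\,d\Pi(\tau)$ is obtained by integrating the single predictions and the weights of the faces $\Delta(D)$.
\end{definition}

Type $(\infty,\theta)$ maximizes against its random belief and may break ties in any way. Types $0$ and $*$ are the logit response and the optimal response to the belief $\omega=0$. Note that $\alpha=1$ forces $\omega=q$, a correct belief.

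\begin{theorem}\label{thm:main}
A theory is separable if and only if it equals $R_\Pi$ for some population $\Pi$. The population is unique.
\end{theorem}

The proof has two parts. The first holds $q$ fixed and lets the player make very many decisions at once. By de Finetti's theorem her choices are independent given a latent variable. If, given that variable, combinations with the same total payoff are always equally likely, her behavior is logit. This much follows Sandomirskiy et al.\ (2023). The new case is the opposite one. We show that \emph{any} imbalance between two such combinations can be amplified, by relabeling alone, until one decision can be steered to any action that is maximal in a revealed order. This is why no intermediate kind of set can occur. The idea comes from thermodynamics, where Gibbs and ground states are the only states from which many copies yield no work (Pusz and Woronowicz, 1978; Lenard, 1978; Brand\~ao et al., 2015), and where biased bits can be compressed into blank memory (Bennett, 1982).

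The second part lets $q$ vary. Splitting the states into many equally likely copies makes their weights exchangeable. Formula \eqref{eq:belief} is Kallenberg's (1973) form for a process with exchangeable increments, and its nonnegative case is Kingman's (1978) paintbox. We derive it directly, because optimal choices reveal only the direction of $\omega$, and a direction can vanish when states are merged.

\begin{example}{\em A bet pays $3$ with probability $1/3$ and $-1$ otherwise, and the alternative pays $0$. With correct beliefs the bet is taken with probability $1/(1+e^{-\lambda/3})$, which equals one when $\lambda=\infty$. A maximizer who sees a single draw takes it with probability $1/3$. A maximizer with $\beta=0$ and $\gamma>0$ takes it with probability $\Phi(\alpha/(4\sqrt2\gamma))$, where $\Phi$ is the standard normal distribution function. A share $\varepsilon$ of type $*$ widens any of these predictions to an interval of length $\varepsilon$.}\hfill$\blacksquare$
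\end{example}

\begin{remark}{\em None of the axioms can be dropped. The set of pure best replies violates only convexity. The uniform distribution on best replies violates only closedness. Level-1 violates only A2. QRE with independent normal errors violates only A3 (Sandomirskiy et al., 2023).}
\end{remark}

\subsection{Properties of Separable Equilibrium}

Selten (1991) measures the imprecision of a theory by the relative area of its predicted set. For separable theories this area is controlled by one trivial decision.

\begin{proposition}\label{prop:area}
Let $R$ be separable. Let $\varepsilon$ be the length of the interval of probabilities with which $R$ predicts that a sure payoff of $0$ is chosen over a sure payoff of $1$. In Lebesgue-almost every game in which player $i$ has $K_i$ actions, the set of equilibria has relative area at most $\min_i\varepsilon^{K_i-1}$.
\end{proposition}

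A population may mix many types. Homogeneity corresponds to the bracketing axiom of Sandomirskiy et al.\ (2025). Given problems $(q,u)$ and $(q',u')$, their \emph{independent product} has state distribution $q\otimes q'$ and payoffs $u(a)_x+u'(a')_{x'}$.

\begin{proposition}\label{prop:one}
The population $\Pi$ consists of a single type if and only if, whenever $R_\Pi$ predicts $p$ and $p'$ in two problems, it predicts $p\otimes p'$ in their independent product.
\end{proposition}

\subsection{Relation to Other Concepts}

Table \ref{tab:models} locates the familiar models. The next result recovers them from conditions that mention no functional form.

\begin{table}[h]
\begin{center}
\begin{tabular}{l|l}
\hline\hline
Model & Population\\ \hline
Nash equilibrium & $\lambda=\infty$, $\alpha=1$ (the Nash type)\\
Uniform trembles & the Nash type and type $0$\\
Unrestricted trembles & the Nash type and type $*$\\
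Logit QRE & $\lambda<\infty$, $\alpha=1$\\
Sampling equilibrium & $\lambda=\infty$, $\gamma=0$, $n$ weights $\beta_k=\alpha/n$\\
Sampling logit equilibrium & $\lambda<\infty$, $\gamma=0$, $n$ weights $\beta_k=\alpha/n$\\
Probit with the covariance of payoffs & $\lambda=\infty$, $\beta=0$, $\gamma>0$\\ \hline\hline
\end{tabular}
\end{center}
\vspace*{-4mm}
\caption{Existing models as separable theories.}\label{tab:models}
\end{table}

\begin{proposition}\label{prop:three}
Let $R=R_\Pi$ be separable.
\begin{itemize}
\item[(i)] Every best reply is a prediction if and only if, for some $\varepsilon\in[0,1]$,
\begin{equation}\label{eq:selten}
R(q,u)\,=\,(1-\varepsilon)\,\Delta(B(q,u))+\varepsilon\,\Delta(A).
\end{equation}
\item[(ii)] In every prediction some best reply is a most likely action if and only if almost every type is $0$ or has $\alpha=1$.
\item[(iii)] No prediction uses a strictly dominated action if and only if almost every type has $\lambda=\infty$, $\gamma=0$, $\beta\geq0$, and $\sum_k\beta_k\leq\alpha$. Such a type maximizes against the weighted sample $(1-\sum_kw_k)\,q+\sum_kw_k\,e_{x_k}$, where $w_k=\beta_k/\alpha$.
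\item[(iv)] Any two of the properties in (i)--(iii) hold if and only if $R(q,u)=\Delta(B(q,u))$, so that the equilibria of $R$ are the Nash equilibria.
\end{itemize}
\end{proposition}

Part (ii) describes the heterogeneous logit QRE of Rogers, Palfrey, and Camerer (2009), with precisions in $[0,\infty]$. Its hypothesis is the choice desideratum of Goeree and Garc\'ia-Pola, and $M$ equilibrium and every regular QRE satisfy it too. Under separability it brings back the logistic form and rules out sets whenever the best reply is unique. $S$ equilibrium has both properties (i) and (ii). By part (iv), no separable theory with mistakes can share them.

\begin{remark}{\em Part (ii) applies to all problems, including those with many tied best replies. If the condition is imposed only when the best reply is unique, then \eqref{eq:selten} satisfies it for $\varepsilon\leq1/2$. This makes \eqref{eq:selten} the natural separable counterpart of $S(\varepsilon)$. It has one parameter, contains the Nash equilibria, and is semi-algebraic. It bounds the total probability of mistakes where $S(\varepsilon)$ bounds each mistake separately.}
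\end{remark}

\section{Conclusions}\label{sec:conc}

\subsection{Functional Forms}

Logistic responses, Gaussian errors, and independent samples are usually chosen for convenience. Theorem \ref{thm:main} shows that, together with maximization, they are the only ingredients available to an analyst who wants to ignore side decisions and labels. The family remains large, since $\Pi$ is an arbitrary distribution. But $\Pi$ is identified, and the same $\Pi$ must serve in all games.

\subsection{Sets versus Points}

The axioms allow set-valued theories but determine their shape. Apart from ties, a separable theory predicts a set only because some players are not restricted at all. The set is then a scaled copy of the simplex, and one simple decision bounds its size.

\subsection{Scope}

The classification covers theories in which a player responds to her own payoffs and to the joint distribution of the others' actions. It does not cover theories in which she also reasons about their payoffs, such as level-$k$ for $k\geq2$, or treats different opponents differently. The beliefs in \eqref{eq:belief} are revealed by choices and need not equal elicited beliefs. Finally, whether subjects are separable is an empirical question. If their behavior fits no population $\Pi$, then at least one of A1--A3 fails for every response-based theory that describes it.

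\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}\setlength{\itemsep}{1pt}\setlength{\parsep}{0pt}}
\item Aldous, D. (1985). Exchangeability and related topics. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIII}, Lecture Notes in Mathematics 1117. Springer.
\item Bennett, C. (1982). The thermodynamics of computation: A review. \emph{International Journal of Theoretical Physics} 21, 905--940.
\item Brand\~ao, F., M. Horodecki, N. Ng, J. Oppenheim, and S. Wehner (2015). The second laws of quantum thermodynamics. \emph{PNAS} 112, 3275--3279.
\item Brandl, F. (2026). Axioms for correlated equilibrium. arXiv:2607.06282.
\item Brandl, F. and F. Brandt (2024). An axiomatic characterization of Nash equilibrium. \emph{Theoretical Economics} 19, 1473--1504.
\item Friedman, E. (2022). Stochastic equilibria: Noise in actions or beliefs? \emph{American Economic Journal: Microeconomics} 14, 94--142.
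\item Goeree, J. and B. Garc\'ia-Pola (2023). $S$ equilibrium: A synthesis of (behavioral) game theory. arXiv:2307.06309.
\item Goeree, J., C. Holt, and T. Palfrey (2005). Regular quantal response equilibrium. \emph{Experimental Economics} 8, 347--367.
\item Goeree, J. and P. Louis (2021). $M$ equilibrium: A theory of beliefs and choices in games. \emph{American Economic Review} 111, 4002--4045.
\item Gul, F. and W. Pesendorfer (2006). Random expected utility. \emph{Econometrica} 74, 121--146.
\item Haile, P., A. Horta\c{c}su, and G. Kosenok (2008). On the empirical content of quantal response equilibrium. \emph{American Economic Review} 98, 180--200.
\item Kallenberg, O. (1973). Canonical representations and convergence criteria for processes with interchangeable increments. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 27, 23--36.
\item Kingman, J. (1978). The representation of partition structures. \emph{Journal of the London Mathematical Society} 18, 374--380.
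\item Kohlberg, E. and J.-F. Mertens (1986). On the strategic stability of equilibria. \emph{Econometrica} 54, 1003--1037.
\item Lenard, A. (1978). Thermodynamical proof of the Gibbs formula for elementary quantum systems. \emph{Journal of Statistical Physics} 19, 575--586.
\item McKelvey, R. and T. Palfrey (1995). Quantal response equilibria for normal form games. \emph{Games and Economic Behavior} 10, 6--38.
\item Milnor, J. (1954). Games against nature. In \emph{Decision Processes}. Wiley.
\item Nagel, R. (1995). Unraveling in guessing games: An experimental study. \emph{American Economic Review} 85, 1313--1326.
\item Nash, J. (1950). Equilibrium points in $n$-person games. \emph{PNAS} 36, 48--49.
\item Osawa, M. (2026). Sampling logit equilibrium and endogenous payoff distortion. arXiv:2603.09539.
\item Osborne, M. and A. Rubinstein (2003). Sampling equilibrium, with an application to strategic voting. \emph{Games and Economic Behavior} 45, 434--441.
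\item Oyama, D., W. Sandholm, and O. Tercieux (2015). Sampling best response dynamics and deterministic equilibrium selection. \emph{Theoretical Economics} 10, 243--281.
\item Pusz, W. and S. Woronowicz (1978). Passive states and KMS states for general quantum systems. \emph{Communications in Mathematical Physics} 58, 273--290.
\item Rogers, B., T. Palfrey, and C. Camerer (2009). Heterogeneous quantal response equilibrium and cognitive hierarchies. \emph{Journal of Economic Theory} 144, 1440--1467.
\item Sandomirskiy, F., P. H. Sung, O. Tamuz, and B. Wincelberg (2023). A separability foundation for random coefficients logit. arXiv:2312.04827, revised version.
\item Sandomirskiy, F., P. H. Sung, O. Tamuz, and B. Wincelberg (2025). Monotonicity and bracketing in games. arXiv:2502.11243.
\item Selten, R. (1975). Reexamination of the perfectness concept for equilibrium points in extensive games. \emph{International Journal of Game Theory} 4, 25--55.
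\item Selten, R. (1991). Properties of a measure of predictive success. \emph{Mathematical Social Sciences} 21, 153--167.
\item Selten, R. and T. Chmura (2008). Stationary concepts for experimental $2\times2$ games. \emph{American Economic Review} 98, 938--966.
\item Stahl, D. and P. Wilson (1994). Experimental evidence on players' models of other players. \emph{Journal of Economic Behavior and Organization} 25, 309--327.
\end{list}}

\appendix
\numberwithin{equation}{section}

\section{Proofs}

Let $\Sph$ denote the unit sphere of $\RR^X$. A \emph{belief law} on $X$ is a pair $\mu=(\mu^\ell,\mu^b)$ of Borel measures, on $\RR^X$ and on $\Sph\cup\{0\}$ respectively, whose masses add up to one. It defines the polytope
\begin{displaymath}
R_\mu(u)\,=\,\int\Lg(\omega,u)\,d\mu^\ell+\sum_{\emptyset\neq D\subseteq A}\mu^b\bigl(B(\omega,u)=D\bigr)\,\Delta(D).
\end{displaymath}
For $v\in\RR^X$, let $[v]$ be the menu in which action $1$ pays $v$ and action $2$ pays $0$. For a finite list $F$ of vectors let $[F]=\bigoplus_{v\in F}[v]$. For a separable theory define
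\begin{equation}\label{eq:L}
L(q,u)_a\,=\,2\min\{\,p(a,1):p\in R(q,u\oplus[0])\,\}.
\end{equation}
By A1, the minimum of a linear function over $R(q,u)$ is lower semicontinuous in $(q,u)$, and the maximum is upper semicontinuous. In particular, each $L(q,u)_a$ is lower semicontinuous. If $R(q,\cdot)=R_\mu$ then $L(q,u)=\int\Lg(\omega,u)\,d\mu^\ell$. Indeed, logit responses split evenly in $[0]$, while maximizers can avoid its first action.

\subsection{A Fixed Distribution of Play}

\begin{lemma}\label{lem:fixed}
If $R$ is separable then for each $q$ there is a unique belief law $\mu_q$ such that $R(q,\cdot)=R_{\mu_q}$.
\end{lemma}

\noindent\textbf{Proof.} We omit $q$ from the notation.

\step{Uniqueness.} We show that rational menus already determine $\mu$. Applied to sums of the menus $[e_x]$, the function $L$ gives all joint moments of the bounded variables $1/(1+e^{-\omega_x})$ under $\mu^\ell$. These determine $\mu^\ell$. Next,
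\begin{equation}\label{eq:g}
\max_{p\in R([F])}p(1,\ldots,1)-L([F])_{(1,\ldots,1)}
\end{equation}
equals $\mu^b(\ip{\omega}{v}\geq0\text{ for all }v\in F)$. For rational $F$ these events are closed under intersection, include the whole space, and generate the Borel sets of $\Sph\cup\{0\}$. So they determine $\mu^b$.

For existence it therefore suffices to fix a countable $\QQ$-subspace $\Lambda$ with $\QQ^X\subseteq\Lambda\subseteq\RR^X$ and to represent $R$ on menus with payoffs in $\Lambda$. The law obtained does not depend on $\Lambda$, and every menu lies in some $\Lambda$.

\step{Step 1: A latent variable.} Take a countable family of $\Lambda$-menus that is closed under sums and contains every $\Lambda$-menu up to relabeling. Let $(u_i,p_i)_{i\geq1}$ list pairs such that, for each $u$ in the family, the $p_i$ with $u_i=u$ form a dense subset of $R(u)$.

By A3 and induction, the sum of $n$ copies of each of $u_1,\ldots,u_n$ has a prediction in which each copy of $u_i$ has marginal $p_i$. By A2, any permutation of a menu's actions that preserves payoff vectors maps predictions to predictions. By convexity we can therefore average over the permutations of the copies of each $u_i$. Let $n\to\infty$ along a subsequence. This yields a random array $(a_{ij})_{i,j\geq1}$ with three properties. The entry $a_{ij}$ has law $p_i$. The law of the array is invariant under separate finite permutations of each row. And, by A3 and closedness, the joint law of any finitely many entries is a prediction for the sum of their menus.

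De Finetti's theorem for such arrays (Aldous, 1985, Section 3) states that the frequencies in row $i$ converge almost surely to a random distribution $\xi_i$, and that given $\xi=(\xi_i)_i$ the entries are independent with $a_{ij}\sim\xi_i$. In particular $\EE\xi_i=p_i$.

A \emph{word} is a finite list $(i_1,\ldots,i_m)$ of rows, with repetitions allowed. A \emph{play} $t$ of the word selects an action $t_l$ from each menu $u_{i_l}$. Its \emph{total} is $\sum_lu_{i_l}(t_l)$ and its \emph{probability} is $\xi(t)=\prod_l\xi_{i_l}(t_l)$. Call $\xi$ \emph{balanced} if plays of the same word with equal totals always have equal probabilities. Let $\mathcal{B}$ be the event that $\xi$ is balanced.

On $\mathcal{B}$, suppose $u_i=u_{i'}$. Comparing the plays $(a,a')$ and $(a',a)$ and summing over $a'$ gives $\xi_i=\xi_{i'}$. We then write $\xi_u$ for the common distribution. Comparing $((a,b),a',b')$ with $((a',b'),a,b)$ and summing over $(a',b')$ gives
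\begin{equation}\label{eq:prod}
\xi_{u\oplus u'}\,=\,\xi_u\otimes\xi_{u'}\qquad\text{on }\mathcal{B}.
\end{equation}

For any $\xi$, let $C\subseteq\Lambda$ be the set of finite sums of vectors $u_i(b)-u_i(b')$ with $\xi_i(b)>0$. It contains $0$ and is closed under addition. The menus $[v]$ show that $C\cup-C=\Lambda$. Define
\begin{displaymath}
M(u)\,=\,\{\,a:u(a)-u(a')\in C\text{ for all }a'\,\}.
\end{displaymath}
Then $M(u_i)$ contains the support of $\xi_i$, and $M(u\oplus u')=M(u)\times M(u')$.

\step{Step 2: An imbalance permits steering.} We claim the following. If $\xi$ is not balanced, $a\in M(u_i)$, and $\eta>0$, then there are a word starting with $i$ and a total-preserving permutation $\pi$ of its plays such that $\xi\{t:\pi(t)_1=a\}\geq1-\eta$.

Choose $b$ with $\xi_i(b)>0$, and write $u_i(a)-u_i(b)=\sum_l(u_{i_l}(b_l)-u_{i_l}(b_l'))$ with $\xi_{i_l}(b_l)>0$. The plays $s=(b,b_1,b_2,\ldots)$ and $s'=(a,b_1',b_2',\ldots)$ have equal totals, and $\xi(s)>0$. Form a first block out of so many copies of their word that, with probability at least $1-\eta/2$, some copy shows $s$. Define a map $\varphi$ on the plays of this block as follows. Replace the first copy that shows $s$ by $s'$ and then swap it with the leading copy. If no copy shows $s$, do nothing. The map $\varphi$ preserves totals and puts $a$ first with probability at least $1-\eta/2$. It need not be injective. Let $J$ be the number of plays of the first block.

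A second block restores injectivity. Since $\xi$ is not balanced, some word has plays $r,r'$ with equal totals and $\xi(r)>\xi(r')$. The second block consists of $n$ copies of this word. Let $H$ be the set of its plays in which the copies showing $r$ outnumber those showing $r'$ by at least $n^{2/3}$. By the law of large numbers, $\xi(H)\geq1-\eta/2$ for large $n$.

Call two plays of the second block equivalent if one arises from the other by exchanging $r$ and $r'$ in some copies. Equivalent plays have equal totals. Each class is a cube $\{r,r'\}^m$ with $m\leq n$. By Chebyshev's inequality, $H$ contains at most a fraction $m/n^{4/3}\leq n^{-1/3}$ of the elements of the class. So for $n\geq J^3$ there is an injective map $\psi$ that sends each pair $(y,z)$, with $y$ a play of the first block and $z\in H$, to a play equivalent to $z$. The map $(y,z)\mapsto(\varphi(y),\psi(y,z))$ is injective and preserves totals. The plays with a given total form a finite set, so this map extends to a total-preserving permutation of all plays. This proves the claim.

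\step{Step 3: The support function.} For each menu $u$ of the family and each $c\in\RR^A$,
\begin{equation}\label{eq:support}
\max_{p\in R(u)}\ip{p}{c}\,=\,\EE\bigl[\ip{\xi_u}{c};\,\mathcal{B}\bigr]+\EE\Bigl[\max_{a\in M(u)}c_a;\,\mathcal{B}^c\Bigr].
\end{equation}
The inequality $\leq$ holds because the predictions $p_i=\EE\xi_i$ with $u_i=u$ are dense in $R(u)$, and $\xi_i$ is supported on $M(u)$.

For the reverse inequality fix $i$ with $u_i=u$. Enumerate as $\pi_1,\pi_2,\ldots$ all total-preserving permutations of the plays of all words that start with $i$. Let $f_k(\xi)=\sum_t\xi(t)\,c_{\pi_k(t)_1}$, which is a polynomial in finitely many coordinates of $\xi$. On $\mathcal{B}$ each $\pi_k$ preserves probabilities, so $f_k(\xi)=\ip{\xi_u}{c}$. On $\mathcal{B}^c$, Step 2 gives $\sup_kf_k(\xi)\geq\max_{a\in M(u)}c_a$.

Fix $K$. Reserve disjoint blocks of array entries for the words of $\pi_1,\ldots,\pi_K$. Reserve also $n$ further control entries in every row these words use, and let $\hat\xi$ be their frequencies. Find the least $k\leq K$ that maximizes $f_k(\hat\xi)$, apply $\pi_k$ to block $k$, and swap the first entry of block $k$ with that of block $1$. This operation fixes the control entries, and for each of their values it permutes the plays of the other entries. It is therefore a payoff-preserving permutation of the actions of the sum of all the reserved menus. By A2 and A3, the law of the resulting first entry of block $1$ lies in $R(u)$. The expectation of $c$ under this law is $\EE f_{k(\hat\xi)}(\xi)$, which tends to $\EE\max_{k\leq K}f_k(\xi)$ as $n\to\infty$. Letting $K\to\infty$ proves \eqref{eq:support}.

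\step{Step 4: Balanced behavior is logit.} On $\mathcal{B}$ we have $\xi_{[0]}=(\frac12,\frac12)$, and $M([0])$ always contains both actions. So \eqref{eq:L}, \eqref{eq:prod}, and \eqref{eq:support} give $L(u)=\EE[\xi_u;\mathcal{B}]$. The coordinates of $L$ are lower semicontinuous and have the constant sum $\PP(\mathcal{B})$. Hence $L$ is continuous on $\Lambda$-menus.

Put $\chi(v)=\xi_{[v]}(1)$. If $v_k\to0$ in $\Lambda$, then continuity along $[v_k]$ and $[v_k]\oplus[v_k]$ gives
\begin{equation}\label{eq:half}
\EE\bigl[(\chi(v_k)-\tfrac12)^2;\,\mathcal{B}\bigr]\,\to\,0.
\end{equation}
Balance implies $\chi(v)(1-\chi(v/k))^k=(1-\chi(v))\chi(v/k)^k$. If $\chi(v)\in\{0,1\}$, then $\chi(v/k)=\chi(v)$ for all $k$, and by \eqref{eq:half} this event is null. So $\ell(v)=\log(\chi(v)/(1-\chi(v)))$ is almost surely finite on $\mathcal{B}$ for all $v\in\Lambda$. Balance also implies
\begin{displaymath}
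\chi(v)\chi(v')(1-\chi(v+v'))\,=\,(1-\chi(v))(1-\chi(v'))\chi(v+v'),
\end{displaymath}
so $\ell$ is additive and hence $\QQ$-linear. Define $\omega_x=\ell(e_x)$. Given $v\in\Lambda$, choose $r_k\in\QQ^X$ with $v_k=kv-r_k\to0$. Then
\begin{displaymath}
k\,\bigl(\ell(v)-\ip{\omega}{v}\bigr)\,=\,\ell(v_k)-\ip{\omega}{v_k},
\end{displaymath}
and by \eqref{eq:half} the right side tends to zero in probability on $\mathcal{B}$. Thus $\ell(v)=\ip{\omega}{v}$ almost surely on $\mathcal{B}$. Finally, for $v=u(a)-u(a')$ balance gives $\xi_u(a)(1-\chi(v))=\xi_u(a')\chi(v)$. Therefore $\xi_u=\Lg(\omega,u)$ almost surely on $\mathcal{B}$.

\step{Step 5: Unbalanced behavior is maximization.} For a finite list $F$ in $\Lambda$, let $g(F)=\PP(\mathcal{B}^c,\,F\subseteq C)$. By \eqref{eq:support} this equals \eqref{eq:g}, so $g$ is upper semicontinuous on lists in $\Lambda$. Fix a sequence $v_k\to v$ in $\Lambda$, and let $E$ be the event that $\xi$ is not balanced and all $v_k$ lie in $C$. For every $m$,
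\begin{displaymath}
g(v_1,\ldots,v_m,v)\,\geq\,\limsup_k\,g(v_1,\ldots,v_m,v_k)\,\geq\,\PP(E).
\end{displaymath}
Letting $m\to\infty$ shows that
\begin{equation}\label{eq:closed}
v\in C\quad\text{almost surely on }E.
\end{equation}

The set $C$ is closed under positive rational multiples. Indeed, if $v\in C$ and $v/k\notin C$, then $-v/k\in C$ and so $v/k=v+(k-1)(-v/k)\in C$, a contradiction. The closure $\bar C$ of $C\cap\QQ^X$ is therefore a convex cone with $\bar C\cup-\bar C=\RR^X$. Hence $\bar C=\{v:\ip{\omega}{v}\geq0\}$ for a unique $\omega\in\Sph\cup\{0\}$. This $\omega$ is measurable, because the events $\{r\in\bar C\}$ are. A rational interior point of $\bar C$ lies inside a simplex with vertices in $C\cap\QQ^X$. Its barycentric coordinates are rational, so it belongs to $C$.

For each $v\in\Lambda$ and each open ball $O$ with rational center and radius, fix rational vectors $v_k\in v+O/k$. If $\ip{\omega}{v}\geq0$ and $O\subseteq\bar C$, then every $v_k$ is interior to $\bar C$ and lies in $C$. Apply \eqref{eq:closed} to these countably many sequences. It follows that, almost surely on $\mathcal{B}^c$, every $v\in\Lambda$ with $\ip{\omega}{v}\geq0$ lies in $C$. Conversely, suppose $v\in C$ and $\ip{\omega}{v}<0$. Pick a rational $r$ with $\ip{\omega}{v}<\ip{\omega}{r}<0$. Then $r=v+(r-v)\in C$, which contradicts the definition of $\omega$. So $M(u)=B(\omega,u)$ almost surely on $\mathcal{B}^c$.

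Let $\mu^\ell$ and $\mu^b$ be the laws of $\omega$ restricted to $\mathcal{B}$ and to $\mathcal{B}^c$. By \eqref{eq:support}, the compact convex sets $R(u)$ and $R_\mu(u)$ have the same support function, so they are equal.\done

For a map $f:X'\to X$ and $\omega\in\RR^{X'}$, write $(f\omega)_x=\sum_{x':f(x')=x}\omega_{x'}$. We call this operation \emph{merging}. When it is applied to $\mu^b$, nonzero images are rescaled to unit length.

\begin{lemma}\label{lem:vary}
Let $R$ be separable.
\begin{itemize}
\item[(a)] If $f$ is onto, merging maps $\mu_{q'}$ to $\mu_{fq'}$. The masses of $\mu_q^\ell$ and $\mu_q^b$ do not depend on $q$ or $X$.
\item[(b)] The map $q\mapsto\mu_q^\ell$ is weakly continuous.
\item[(c)] For open $O\subseteq\Sph$, the map $q\mapsto\mu_q^b(O)$ is lower semicontinuous.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof.} (a) We have $\ip{\omega}{v\circ f}=\ip{f\omega}{v}$. By A2 the merged law represents $R(fq',\cdot)$, so by uniqueness it equals $\mu_{fq'}$. Merging all states into one shows that the masses are constant.

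(b) By (a), the lower semicontinuous functions $L(q,u)_a$ have a constant sum, so they are continuous in $(q,u)$. Hence the joint moments of the variables $1/(1+e^{-\omega_x})$ are continuous in $q$, which implies weak continuity.

(c) The set $O$ is an increasing union of sets of the form $O'=\bigcup_{j=1}^m\{\omega\in\Sph:\ip{\omega}{v}>0\text{ for all }v\in F_j\}$, with each $F_j$ finite and nonempty. It suffices to treat $O'$. Let $u=[\bigcup_jF_j]$, and let $E$ be the set of actions of $u$ that, for at least one $j$, choose action $1$ in every $[v]$ with $v\in F_j$. Then $B(\omega,u)\subseteq E$ if and only if $\omega\in O'$. So
\begin{displaymath}
\mu_q^b(O')\,=\,\min_{p\in R(q,u)}p(E)-\sum_{a\in E}L(q,u)_a,
\end{displaymath}
which is lower semicontinuous.\done

\subsection{The Random Belief}

Let $\bar q_m$ be the uniform distribution on $m$ states. For $w\in\RR^m$ put $|w|_*^2=(\sum_jw_j)^2+\sum_jw_j^2$. For $w\neq0$ define $\vartheta(w)=(\alpha,\beta)\in\Theta$ as follows: $\alpha$ is the sum of the entries of $w/|w|_*$, and $\beta$ lists its positive and its negative entries in order, padded with zeros. Fix $\vartheta(0)$ arbitrarily. For $w\neq0$ we have $\gamma=0$ and $\alpha=\sum_k\beta_k$. So if $x_1,\ldots,x_m$ are independent draws from $q$,
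\begin{equation}\label{eq:colour}
\textstyle\sum_jw_j\,e_{x_j}\quad\text{has the law of}\quad|w|_*\,\omega(\vartheta(w),q).
\end{equation}

\begin{lemma}\label{lem:belief}
\begin{itemize}
\item[(a)] The law of $\omega(\theta,q)$ is weakly continuous in $(\theta,q)$, and $f\omega(\theta,q')$ has the law of $\omega(\theta,fq')$.
\item[(b)] $\PP(\omega(\theta,\bar q_m)=0)\leq1/m$.
\item[(c)] As $m\to\infty$, $|\omega(\theta,\bar q_m)|_*\to1$ and $\vartheta(\omega(\theta,\bar q_m))\to\theta$ in probability.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof.} (a) Fix $v\in\RR^X$. Let $\zeta=v_x-\ip{q}{v}$ with $x\sim q$, and let $s^2=\EE\zeta^2$. Then
\begin{displaymath}
\EE e^{\mathrm{i}\ip{\omega(\theta,q)}{v}}\,=\,e^{\mathrm{i}\alpha\ip{q}{v}-(1-\alpha^2)s^2/2}\,\prod_k\Bigl(e^{\beta_k^2s^2/2}\,\EE e^{\mathrm{i}\beta_k\zeta}\Bigr).
\end{displaymath}
The $k$-th factor is $1+O(|\beta_k|^3)$ uniformly in $(\theta,q)$, and $|\beta_k|\leq|k|^{-1/2}$. So the product converges uniformly and is continuous. The formula involves $q$ and $v$ only through the law of $v_x$, which gives the second claim.

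(b) Let $m\geq2$. The entries of $\omega$ add up to $\alpha$, so the probability is zero if $\alpha\neq0$. It is also zero if $\gamma>0$, since $Z_{\bar q_m}$ has no atoms. Otherwise some $\beta_k$ is nonzero. Given the other draws, at most one value of $x_k$ makes $\omega$ vanish.

(c) Write $\omega=\alpha\bar q_m+\sum_{|k|\leq K}\beta_k(e_{x_k}-\bar q_m)+\rho$. Each entry of $\rho$ is a sum of independent centered terms with total variance at most $1/m$, and its fourth cumulant is at most $m^{-1}\sum_{|k|>K}\beta_k^4$. Hence
\begin{displaymath}
\EE\max_j\rho_j^4\,\leq\,\sum_j\EE\rho_j^4\,\leq\,\sum_{|k|>K}\beta_k^4+\frac3m.
\end{displaymath}
The draws $x_k$ with $|k|\leq K$ are distinct with probability tending to one. Letting $m\to\infty$ and then $K\to\infty$ shows that the ordered positive and negative entries of $\omega$ converge to $\beta$ in probability.

The vectors $Z_{\bar q_m}$ and $e_{x_k}-\bar q_m$ are independent and centered, with a common covariance matrix $\Gamma$ that satisfies $\mathrm{tr}\,\Gamma=1-1/m$ and $\mathrm{tr}\,\Gamma^2\leq1/m$. Expand $\|\omega-\alpha\bar q_m\|^2$. The terms $\|e_{x_k}-\bar q_m\|^2$ equal $1-1/m$. The term $\|Z_{\bar q_m}\|^2$ has this mean and variance at most $2/m$. The cross terms are centered and uncorrelated, with total variance at most $2/m$. So $\|\omega\|^2\to1-\alpha^2$ in probability. Since the entries of $\omega$ add up to $\alpha$, both claims follow.\done

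\subsection{The Classification}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}

\step{Every population is separable.} The sets $R_\Pi(q,u)$ are nonempty polytopes. For each $c$, the function $(\omega,u)\mapsto\max_{a\in B(\omega,u)}c_a$ is bounded and upper semicontinuous, and $\Lg$ is continuous. By Lemma \ref{lem:belief}(a), the portmanteau theorem, and Fatou's lemma, the support function of $R_\Pi(q,u)$ is upper semicontinuous in $(q,u)$. So the graph is closed. A2 follows from Lemma \ref{lem:belief}(a). For A3, note that $\Lg(\omega,u\oplus u')=\Lg(\omega,u)\otimes\Lg(\omega,u')$ and $B(\omega,u\oplus u')=B(\omega,u)\times B(\omega,u')$. The pairs of marginals of $\Delta(D\times D')$ form $\Delta(D)\times\Delta(D')$, and a weighted sum of products of sets is the product of the weighted sums.

\step{Construction of the population.} Let $R$ be separable, and write $\mu_n$ for $\mu_{\bar q_n}$. Let $\Pi_n^\ell$ be the image of $\mu_n^\ell$ under $w\mapsto(|w|_*,\vartheta(w))$, viewed as a measure on the compact space $[0,\infty]\times\Theta$. Let $\Pi_n^b$ be the image under $\vartheta$ of the restriction of $\mu_n^b$ to the sphere. Merging maps $0$ to $0$, so by Lemma \ref{lem:vary}(a) the mass $\mu_n^b(\Sph)$ is nondecreasing along the factorials $n=1!,2!,\ldots$. Call its limit $\kappa$. Along a subsequence of the factorials, $\Pi_n^\ell\to\Pi^\ell$ and $\Pi_n^b\to\Pi^b$ weakly, and $\Pi^b$ has mass $\kappa$.

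Fix $q\in\Delta(X)$. Let $q^n$ mix $q$ with the uniform distribution on $X$, with weight $n^{-1/2}$ on the latter. Define a random map $f:\{1,\ldots,n\}\to X$ by independent draws from $q^n$. With probability tending to one $f$ is onto, and then it merges $\mu_n$ into $\mu_{\hat q}$, where $\hat q=f\bar q_n$. Moreover $\hat q\to q$ in probability. On the other hand, averaging over $f$ for a fixed $w$ gives \eqref{eq:colour}. We compare these two descriptions of the merged law.

\step{The logit part.} By Lemma \ref{lem:vary}(b),
\begin{equation}\label{eq:soft}
\int\mathrm{Law}\bigl(\lambda\,\omega(\theta,q^n)\bigr)\,d\Pi_n^\ell(\lambda,\theta)\,\to\,\mu_q^\ell\qquad\text{weakly}.
\end{equation}
By Lemma \ref{lem:belief}(a), the joint law of $(\lambda,\omega(\theta,q^n))$ under $\Pi_n^\ell$ converges to that of $(\lambda,\omega(\theta,q))$ under $\Pi^\ell$. Take $q=\bar q_2$, for which $\omega\neq0$ with probability at least $1/2$. If $\Pi^\ell$ gave positive mass to $\lambda=\infty$, at least half of that mass would escape to infinity in \eqref{eq:soft}, which is impossible. So $\lambda<\infty$ almost everywhere, and for every $q$,
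\begin{displaymath}
\mu_q^\ell\,=\,\int\mathrm{Law}\bigl(\lambda\,\omega(\theta,q)\bigr)\,d\Pi^\ell(\lambda,\theta).
\end{displaymath}

\step{The maximizing part.} Let $\nu_q=\int\mathrm{Law}(\omega(\theta,q))\,d\Pi^b(\theta)$. For $D\subseteq\Sph$ let $\hat D=\{t\omega:t>0,\ \omega\in D\}$. We show that $\mu_q^b(D)=\nu_q(\hat D)$ for all Borel $D$. For open $O\subseteq\Sph$, Lemma \ref{lem:vary}(c), Fatou's lemma, and the portmanteau theorem give
\begin{displaymath}
\mu_q^b(O)\,\leq\,\liminf_n\EE\mu_{\hat q}^b(O)\,=\,\liminf_n\int\PP\bigl(\omega(\theta,q^n)\in\hat O\bigr)\,d\Pi_n^b\,\leq\,\nu_q(\mathrm{cl}\,\hat O).
\end{displaymath}
Shrink $O$ to a closed set and then use inner regularity. This yields, for all Borel $D\subseteq\Sph$,
\begin{equation}\label{eq:hard}
\mu_q^b(D)\,\leq\,\nu_q(\hat D)+\nu_q(\{0\}).
\end{equation}
Now split each state into $m$ copies, and let $q'=q\otimes\bar q_m$. This distribution can be merged into $q$ and also into $\bar q_m$. By Lemma \ref{lem:belief}(a,b), $\nu_{q'}(\{0\})\leq1/m$. Let $D'$ be the set of unit vectors that the first merging sends into $\hat D$. Then $\mu_{q'}^b(D')=\mu_q^b(D)$ and $\nu_{q'}(\hat D')=\nu_q(\hat D)$. Apply \eqref{eq:hard} to $q'$ and $D'$ and let $m\to\infty$. It follows that $\delta_q(D)=\nu_q(\hat D)-\mu_q^b(D)$ is a nonnegative measure on the sphere, for every $q$. Consequently
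\begin{displaymath}
\delta_q(D)\,=\,\delta_{q'}(D')\,\leq\,\delta_{q'}(\Sph)\,\leq\,\kappa-\mu_{q'}^b(\Sph)\,\leq\,\kappa-\mu_m^b(\Sph).
\end{displaymath}
The right side tends to zero along the factorials, so $\delta_q=0$.

Let $\Pi$ agree with $\Pi^\ell$ on $(0,\infty)\times\Theta$, and assign the mass of $\Pi^\ell$ at $\lambda=0$ to type $0$. Place $\Pi^b$ on $\{\infty\}\times\Theta$, and assign the remaining mass to type $*$. The belief law of $R_\Pi$ at every $q$ is then $\mu_q$. Hence $R=R_\Pi$.

\step{Uniqueness.} Suppose $R=R_\Pi$. By Lemma \ref{lem:fixed}, $R$ determines the laws $\mu_n$ and hence the measures $\Pi_n^\ell$ and $\Pi_n^b$. By Lemma \ref{lem:belief}(c), $\Pi_n^\ell$ converges to the restriction of $\Pi$ to the logit types, with type $0$ placed at $(0,\vartheta(0))$. Likewise $\Pi_n^b$ converges to the restriction of $\Pi$ to $\{\infty\}\times\Theta$. The remaining mass is that of type $*$.\done

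\subsection{The Propositions}

\noindent\textbf{Proof of Proposition \ref{prop:area}.} Let $\varepsilon(q)=\mu_q^b(\{0\})$. With a single state this is the length $\varepsilon$ in the statement, so $\varepsilon(q)\leq\varepsilon$ by Lemma \ref{lem:vary}(a). For $\omega\neq0$, the menus in which two actions tie under $\omega$ form a Lebesgue-null set. By Theorem \ref{thm:main}, $q\mapsto\mu_q^b$ is a Borel kernel. By Fubini's theorem, for almost every $u_i$ and then almost every $\sigma_{-i}$, the set $B(\omega,u_i)$ is a singleton for $\mu^b_{\sigma_{-i}}$-almost every $\omega\neq0$. In that case $R(\sigma_{-i},u_i)$ is a translate of $\varepsilon(\sigma_{-i})\Delta(A)$, whose relative volume is at most $\varepsilon^{K_i-1}$. Integrating over $\sigma_{-i}$ gives the bound for each $i$.\done

\noindent\textbf{Proof of Proposition \ref{prop:one}.} For fixed $\theta$, the two marginals of $\omega(\theta,q\otimes q')$ are independent. Indeed, their Gaussian parts are jointly Gaussian and uncorrelated, and the two coordinates of each draw are independent. So a single type predicts $p\otimes p'$ whenever it predicts $p$ and $p'$, by breaking ties independently in the two problems.

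Conversely, fix a problem and $E\subseteq A$, and let $m_\tau=\min\{p(E):p\in R_\tau(q,u)\}$. The least probability of $E$ under $R_\Pi$ is $\int m_\tau\,d\Pi$. By the independence just noted, the least probability of $E\times E$ in the product of the problem with itself is $\int m_\tau^2\,d\Pi$. The hypothesis gives $\int m_\tau^2\,d\Pi\leq(\int m_\tau\,d\Pi)^2$, so $m_\tau$ is almost surely constant. This holds simultaneously for the countably many cases with $q$ uniform and $u$ rational. By \eqref{eq:L} and \eqref{eq:g}, these numbers determine the laws $\mu_n$ of the type $\tau$. By the uniqueness argument above, those laws determine $\tau$.\done

\noindent\textbf{Proof of Proposition \ref{prop:three}.} The ``if'' parts are immediate. In (i), every best reply belongs to \eqref{eq:selten}. In (ii), each type gives every best reply at least as much probability as any inferior action. In (iii), $\alpha>0$ because otherwise $\gamma=1$, so $\omega/\alpha$ is a probability vector.

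For the converses we use the following observation. Suppose that, for every $q$, almost every $\omega$ under both parts of $\mu_q$ is a nonnegative multiple of $q$. Merging to one state shows that the law of the multiple under $\mu_q^\ell$, and the mass $\mu_q^b(\{0\})$, do not depend on $q$. So $R$ is the theory of a population of types $0$, $*$, and types with $\alpha=1$. By uniqueness this population is $\Pi$.

(i) If $\ip{q}{v}>0$, the theory allows action $1$ of $[v]$ to have probability one. Hence $\mu_q^\ell=0$ and $\ip{\omega}{v}\geq0$ almost everywhere. Letting $v$ range over the rational vectors in this half-space shows that $\omega$ is a nonnegative multiple of $q$. Only the Nash type and type $*$ remain, which is \eqref{eq:selten}.

(ii) Let $\ip{q}{v}<0$ and $t>0$. Consider a menu with $N$ actions that pay $0$ and one that pays $tv$. Take the prediction in which maximizers choose $tv$ whenever it is optimal for them, and otherwise spread evenly. Each best reply has probability at most $1/N$. By hypothesis so does $tv$, that is,
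\begin{displaymath}
N\,\mu_q^b\bigl(\ip{\omega}{v}\geq0\bigr)+\int\frac{N\,e^{t\ip{\omega}{v}}}{N+e^{t\ip{\omega}{v}}}\,d\mu_q^\ell\,\leq\,1.
\end{displaymath}
Let $N\to\infty$ and then $t\to\infty$. This gives $\mu_q^b(\ip{\omega}{v}\geq0)=0$ and $\mu_q^\ell(\ip{\omega}{v}>0)=0$. So $\omega$ is a nonnegative multiple of $q$ almost everywhere, and type $*$ has no mass.

(iii) Consider the menus $[v]$ in which all entries of $v$ are negative rationals. Since action $1$ is never used, there are no logit types and no type $*$. Moreover, for almost every $\theta$ the vector $\omega=\omega(\theta,\bar q_m)$ is almost surely nonnegative for all $m$. Its entries add up to $\alpha$, so Lemma \ref{lem:belief}(c) gives $\beta\geq0$ and $\sum_k\beta_k\leq\alpha$. Every entry outside the $K$ largest is at most $\alpha/K$, so the squares of those entries add up to at most $\alpha^2/K$. Since $\|\omega\|^2\to1-\alpha^2$, we obtain $1-\alpha^2\leq\sum_{k=1}^K\beta_k^2+\alpha^2/K$ for all $K$. Hence $\gamma=0$.

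(iv) The population is unique, and any two of the three sets of types in (i)--(iii) have only the Nash type in common.\done

\end{document}
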